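\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\spt}{{\rm spt}}
\renewcommand{\div}{{\rm div}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\nablaAM}{\nabla_{\!\scriptscriptstyle\rm AM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Upper gradients on the weighted Euclidean space: a short proof]
{A short proof of the characterisation of upper gradients on the weighted Euclidean space}
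\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev space, weighted Euclidean space, test plan, tangent distribution}
\subjclass[2020]{46E35, 53C23, 26B05}

\begin{document}
\begin{abstract}
Lu\v{c}i\'{c}, Pasqualetto and Rajala showed that the metric and the Euclidean
constructions of the Sobolev space of a Radon measure on \(\R^n\) agree, and they
computed the minimal weak upper gradient of every Lipschitz function. We prove both
results directly from the definitions, using orthogonal projections and the flow of a
smooth vector field.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A Radon measure \(\mu\geq0\) on \(\R^n\) carries several natural Sobolev spaces.
G.~Bouchitt\'e, G.~Buttazzo and P.~Seppecher \cite{BBS} keep only the components of the
gradient along vector fields with divergence in \(L^2(\mu)\). V.~V.~Zhikov \cite{Zhi}
closes the graph of the full gradient and then discards the `gradients of zero'.
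L.~Ambrosio, N.~Gigli and G.~Savar\'e \cite{AGS14} use only the distance and the measure:
their space \(W^{1,2}(\R^n,\mu)\) is defined by differentiating along random curves, called
test plans. Through Gigli's tangent module \cite{Gig}, this last space determines a field
of subspaces \(T_\mu(x)\subseteq\R^n\), the tangent distribution.

D.~Lu\v{c}i\'{c}, E.~Pasqualetto and T.~Rajala proved that the three constructions select
the same subspaces, and that \(T_\mu\) is the smallest distribution to which all test plans
are tangent \cite[Theorem 2.16]{LPR}. They deduced in \cite[Theorem 2.20]{LPR} that the
minimal weak upper gradient is given by
\[
|D_\mu f|=\big|\pr_{T_\mu}(\nablaAM f)\big|\quad\mu\text{-a.e.,}
\qquad\text{for every }f\in\LIP_c(\R^n),
\]
where \(\nablaAM\) is the gradient of G.~Alberti and A.~Marchese \cite{AM}. For smooth
\(f\) the formula is due to S.~Di Marino \cite[Theorem 7.4.8]{DiM}. We reprove the two
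theorems, for an arbitrary Radon measure, as Theorems \ref{thm:T} and \ref{thm:Lip}.
The equality of the Sobolev spaces is Theorem \ref{thm:Sob}.
\medskip

The difficulty is to show that there are enough test plans. Earlier work deals with it as
follows.
\begin{itemize}
\item The proof in \cite{LPR} imports the density in energy of Lipschitz functions
\cite{AGS13}, which rests on the Hopf--Lax semigroup and on gradient flows. It also uses
the results of \cite{GP,DMLP}, the heat flow, pullbacks of normed modules, and the abstract
velocity of a test plan. The extension to Banach spaces in \cite{PR} imports the density
theorem of \cite{Sav}.
\item The argument closest to ours, and the shortest that we know of, is the proof of
density in energy by Lu\v{c}i\'{c} and Pasqualetto \cite{LP}. It combines convex duality
with Smirnov's decomposition of normal currents \cite{Smi}. The resulting plans need not
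have bounded compression, so a further step, such as the one in \cite{ADS}, is required to
reach test plans. The same step is required after the direct approximation of
S.~Eriksson-Bique \cite{EB}, which concerns the Newtonian space. Both papers cover general
metric spaces and exponents, which we do not.
\end{itemize}
We use none of these results. As in \cite{BBS,LP}, duality reduces the problem to an
estimate on vector fields with divergence. The rest consists of three observations.
\begin{itemize}
\item It is enough to treat fields \(v\) whose divergence \(h\) is \emph{bounded}
(Lemma \ref{lem:core}). This comes from the truncation argument that gives the Markov
property of a resolvent \cite[Section 1.4]{FOT}.
\item If \(h\) is bounded and small, then the measures \((1-th)\mu\) are comparable to
\(\mu\) and are transported by the flux \(v\mu\). Mollifying and following the flow yields
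a test plan at once (Lemma \ref{lem:plan}). The interpolation is that of Dacorogna and
Moser \cite{DaMo}, used by F.~Santambrogio \cite{San} to decompose flows. The limit
procedure is the compactness part of the proof of \cite[Theorem 8.2.1]{AGS08}; we never
need to identify the velocity of the limit curves.
\item By strict convexity of the Euclidean norm, any closed symmetric cone of directions
containing the velocities of all test plans contains \(T_\mu\) (Lemma \ref{lem:cone}).
This gives both the minimality of \(T_\mu\) and the differentiability of Lipschitz functions
along it. That minimal weak upper gradients are attained along curves is an idea developed
by Eriksson-Bique and Soultanis \cite{EBS}.
\end{itemize}
The Alberti--Marchese theorem is recalled only because it defines \(\nablaAM\). It enters
in the last paragraph of the proof of Theorem \ref{thm:Lip}, after \(|D_\mu f|\) has been
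computed without it. For a recent different approach to differentiability with respect to a
measure, see \cite{AAB}.

\section*{List of symbols}
\begin{center}
\begin{tabular}{p{2.2cm}p{11.5cm}}
\({\rm E}\), \(\hat\ppi\) & Energy of a curve; product of a plan with time. See Section \ref{ss:plans}.\\
\(\Gamma(V)\), \(\pr_V\) & Sections of a distribution; projection onto them. See Section \ref{ss:distr}.\\
\(\div_\mu\) & Distributional divergence. See \eqref{eq:div}.\\
\(Z\), \(\G(f)\) & Closed graph of the gradient; Zhikov's gradients of \(f\). See \eqref{eq:Z}.\\
\(T_\mu\) & Tangent distribution. See Definition \ref{def:Tmu}.\\
\(T\), \(\nabla_\mu\) & Distribution spanned by \(D(\div_\mu)\); tangential gradient. See Section \ref{ss:grad}.
\end{tabular}
\end{center}

\section{Preliminaries}

Let \(\mu\geq0\) be a Radon measure on \(\R^n\). We write \(\|\cdot\|\) for the norms of
\(L^2(\mu)\) and \(L^2(\R^n,\R^n;\mu)\), and we work with Borel representatives. The ball of
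radius \(R\) about the origin is \(B_R\), and \(\LIP_c(\R^n)\) is the space of compactly
supported Lipschitz functions.

\subsection{Sobolev space via test plans}\label{ss:plans}
For \(\gamma\in C([0,1],\R^n)\) put \(\e_t(\gamma)\coloneqq\gamma_t\). Set
\({\rm E}(\gamma)\coloneqq\int_0^1|\dot\gamma_t|^2\,\d t\) if \(\gamma\) is absolutely
continuous, and \({\rm E}(\gamma)\coloneqq+\infty\) otherwise. The functional \({\rm E}\) is
lower semicontinuous under uniform convergence, and
\(|\gamma_t-\gamma_s|^2\leq{\rm E}(\gamma)|t-s|\). By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{eq:cpt}
\big\{\gamma:|\gamma_0|\leq R,\ {\rm E}(\gamma)\leq R\big\}\quad\text{is compact for every }R>0.
\end{equation}

\begin{definition}[Test plans and weak upper gradients \cite{AGS14}]
A \textbf{test plan} is a Borel probability measure \(\ppi\) on \(C([0,1],\R^n)\) such that
\(\int{\rm E}\,\d\ppi<+\infty\) and, for some constant \(C\), \((\e_t)_*\ppi\leq C\mu\) for
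all \(t\in[0,1]\). We write \(\hat\ppi\coloneqq\ppi\otimes\mathcal L^1|_{[0,1]}\).

A non-negative \(G\in L^2(\mu)\) is a \textbf{weak upper gradient} of \(f\in L^2(\mu)\) if,
for every test plan \(\ppi\) and \(\ppi\)-a.e.\ \(\gamma\), we have
\(f\circ\gamma\in W^{1,1}(0,1)\) and
\[
|(f\circ\gamma)'_t|\leq G(\gamma_t)|\dot\gamma_t|\quad\text{for a.e.\ }t.
\]
The functions having a weak upper gradient form the space \(W^{1,2}(\R^n,\mu)\). The
\(\mu\)-a.e.\ smallest weak upper gradient of \(f\) is denoted by \(|D_\mu f|\).
\end{definition}

This is the formulation used in \cite{LPR}. The minimum of two weak upper gradients of \(f\)
is clearly another one. For every \(g\in L^2(\mu)\), the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int|g|(\gamma_t)\,\d\hat\ppi\leq C^{1/2}\|g\|,\qquad
\int|g|(\gamma_t)|\dot\gamma_t|\,\d\hat\ppi\leq\Big(C\int{\rm E}\,\d\ppi\Big)^{1/2}\|g\|.
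\end{equation}
In particular, the choice of representatives plays no role.

\subsection{Distributions and divergence}\label{ss:distr}
A \textbf{distribution} \(V\) assigns to each \(x\in\R^n\) a linear subspace
\(V(x)\subseteq\R^n\), in such a way that the orthogonal projection \(\pr_{V(x)}\) is Borel
in \(x\). Distributions that agree \(\mu\)-a.e.\ are identified, and \(V\leq W\) means that
\(V(x)\subseteq W(x)\) for \(\mu\)-a.e.\ \(x\). The fields \(v\in L^2(\R^n,\R^n;\mu)\) with
\(v(x)\in V(x)\) for \(\mu\)-a.e.\ \(x\) form a closed subspace \(\Gamma(V)\). The orthogonal
projection \(\pr_V\) onto it acts pointwise, and \(\Gamma(V)^\perp=\Gamma(V^\perp)\). The
fields \(\1_{B_R}\pr_V(e_k)\) show that \(\Gamma(V)\subseteq\Gamma(W)\) if and only if
\(V\leq W\). A test plan \(\ppi\) is \textbf{tangent} to \(V\) if
\(\dot\gamma_t\in V(\gamma_t)\) for \(\hat\ppi\)-a.e.\ \((\gamma,t)\).

A field \(v\in L^2(\R^n,\R^n;\mu)\) belongs to \(D(\div_\mu)\) if there is a (necessarily
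unique) function \(\div_\mu v\in L^2(\mu)\) with
\begin{equation}\label{eq:div}
\int\nabla\varphi\cdot v\,\d\mu=-\int\varphi\,\div_\mu v\,\d\mu\quad
\text{for every }\varphi\in C^\infty_c(\R^n).
\end{equation}
If so, then \(\varphi v\in D(\div_\mu)\) and
\(\div_\mu(\varphi v)=\varphi\,\div_\mu v+\nabla\varphi\cdot v\) for every
\(\varphi\in C^\infty_c(\R^n)\).

In the Hilbert space \(L^2(\mu)\times L^2(\R^n,\R^n;\mu)\), consider
\begin{equation}\label{eq:Z}
Z\coloneqq{\rm cl}\,\big\{(\varphi,\nabla\varphi):\varphi\in C^\infty_c(\R^n)\big\},
\quad\text{and set}\quad\G(f)\coloneqq\big\{w:(f,w)\in Z\big\}.
\end{equation}
The elements of \(\G(f)\) are the gradients of \(f\) in the sense of Zhikov, called
\(G_\mu\)-gradients in \cite{LPR}. Formula \eqref{eq:div} says precisely that
\(Z^\perp=\{(\div_\mu v,v):v\in D(\div_\mu)\}\). Since \(Z=Z^{\perp\perp}\),
\begin{equation}\label{eq:dual}
w\in\G(f)\quad\Longleftrightarrow\quad
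\int w\cdot v\,\d\mu=-\int f\,\div_\mu v\,\d\mu\quad\text{for every }v\in D(\div_\mu).
\end{equation}

\subsection{The tangent module and the Alberti--Marchese gradient}
This subsection serves only to formulate the theorems of \cite{LPR}. A \textbf{normed module}
is an \(L^\infty(\mu)\)-module with a pointwise norm \(|\cdot|\), valued in \(L^2(\mu)\),
which is complete for \(\||\cdot|\|\). The spaces \(\Gamma(V)\) are examples. A subset
\textbf{generates} the module if its \(L^\infty(\mu)\)-linear span is dense.

The \textbf{cotangent module} \cite{Gig} is the normed module \(L^2_\mu(T^*\R^n)\) equipped
with a linear map \(\d_\mu\colon W^{1,2}(\R^n,\mu)\to L^2_\mu(T^*\R^n)\) whose image generates
it and which satisfies \(|\d_\mu f|=|D_\mu f|\). These properties determine it up to
isomorphism. The \textbf{tangent module} \(L^2_\mu(T\R^n)\) consists of the continuous
\(L^\infty(\mu)\)-linear maps from \(L^2_\mu(T^*\R^n)\) to \(L^1(\mu)\).

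\begin{definition}[Tangent distribution \cite{GP,LPR}]\label{def:Tmu}
Let \({\rm P}_\mu\colon L^2(\R^n,\R^n;\mu)\to L^2_\mu(T^*\R^n)\) be the continuous
\(L^\infty(\mu)\)-linear map with \({\rm P}_\mu(\nabla\varphi)=\d_\mu\varphi\) for all
\(\varphi\in C^\infty_c(\R^n)\). Let \(\iota_\mu\colon L^2_\mu(T\R^n)\to L^2(\R^n,\R^n;\mu)\)
be its adjoint, given by \(\iota_\mu(\ell)\cdot w=\ell({\rm P}_\mu w)\). The
\textbf{tangent distribution} \(T_\mu\) is defined by
\(\Gamma(T_\mu)=\iota_\mu\big(L^2_\mu(T\R^n)\big)\).
\end{definition}

The existence of all these objects will come out of the proof of Theorem \ref{thm:T}.

We say that \(f\) is \textbf{differentiable along} \(V\) at \(x\), with gradient
\(a\in V(x)\), if
\[
f(x+u)=f(x)+a\cdot u+o(|u|)\quad\text{as }V(x)\ni u\to0.
\]

\begin{theorem}[Alberti--Marchese {\cite[Theorem 1.1]{AM}}]\label{thm:AM}
There is a unique distribution \(V_\mu\) such that:
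\begin{itemize}
\item[\rm i)] every \(f\in\LIP_c(\R^n)\) is differentiable along \(V_\mu\) at
\(\mu\)-a.e.\ point, with a gradient denoted by \(\nablaAM f\);
\item[\rm ii)] some Lipschitz function \(f_0\colon\R^n\to\R\) has, at \(\mu\)-a.e.\ \(x\), no
derivative in any direction \(u\notin V_\mu(x)\).
\end{itemize}
\end{theorem}

In \cite{AM} the measure is finite. This is no restriction, as the statement depends only on
the null sets of \(\mu\).

\section{Characterisation of the Sobolev space}

\subsection{The tangential gradient}\label{ss:grad}
We start with the comparison of the two Euclidean constructions. It is an instance of the
usual duality between the closure of an operator and its adjoint.

\begin{lemma}\label{lem:T}
There is a distribution \(T\) such that \(\Gamma(T)={\rm cl}\,D(\div_\mu)\) and
\(\Gamma(T^\perp)=\G(0)\).
\end{lemma}
\begin{proof}
Take a dense sequence \((v_i)_i\) in \(D(\div_\mu)\) and let \(T(x)\) be the span of the
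vectors \(v_i(x)\). The Gram--Schmidt procedure shows that \(T\) is a distribution, and
clearly \({\rm cl}\,D(\div_\mu)\subseteq\Gamma(T)\). If \(w\perp D(\div_\mu)\), then
\(\int\varphi\,v_i\cdot w\,\d\mu=0\) for all \(i\) and all \(\varphi\in C^\infty_c(\R^n)\).
Hence \(v_i\cdot w=0\) \(\mu\)-a.e.\ for all \(i\), that is, \(w\in\Gamma(T)^\perp\). This
proves the first identity. The second follows because \(\G(0)=D(\div_\mu)^\perp\) by
\eqref{eq:dual}.
\end{proof}

If \(\G(f)\) is not empty, it is therefore a translate of \(\Gamma(T^\perp)\). It then
contains exactly one element of \(\Gamma(T)\), which is also its element of least norm. We
call it the \textbf{tangential gradient} \(\nabla_\mu f\). It depends linearly on \(f\), and
\(\nabla_\mu\varphi=\pr_T(\nabla\varphi)\) for \(\varphi\in C^\infty_c(\R^n)\). The next
lemma is Fuglede's classical argument \cite{Fug}.

\begin{lemma}[Chain rule along test plans]\label{lem:chain}
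Let \(\ppi\) be a test plan and \(w\in\G(f)\). Then for \(\ppi\)-a.e.\ \(\gamma\) we have
\(f\circ\gamma\in W^{1,1}(0,1)\) and \((f\circ\gamma)'_t=w(\gamma_t)\cdot\dot\gamma_t\) for
a.e.\ \(t\). Moreover, \(\ppi\) is tangent to \(T\).
\end{lemma}
\begin{proof}
Choose \(\varphi_i\in C^\infty_c(\R^n)\) with \((\varphi_i,\nabla\varphi_i)\to(f,w)\). By
\eqref{eq:CS},
\[
\int\Big(|\varphi_i-f|(\gamma_t)+|\nabla\varphi_i-w|(\gamma_t)|\dot\gamma_t|\Big)\,\d\hat\ppi\to0.
\]
Along a subsequence, for \(\ppi\)-a.e.\ \(\gamma\) we thus have
\(\varphi_i\circ\gamma\to f\circ\gamma\) and
\((\varphi_i\circ\gamma)'\to w(\gamma)\cdot\dot\gamma\) in \(L^1(0,1)\). This is the first
claim. For the second, apply it to \(f=0\) and to the countably many fields
\(w=\1_{B_R}\pr_{T^\perp}(e_k)\in\G(0)\), with \(R\in\N\) and \(1\leq k\leq n\).
\end{proof}

\subsection{Test plans from vector fields}
We now go in the opposite direction and construct test plans.

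\begin{lemma}[Bounded divergence suffices]\label{lem:core}
The pairs \((\div_\mu v,v)\) with \(v\in D(\div_\mu)\) and \(\div_\mu v\in L^\infty(\mu)\)
form a dense subspace \(Y\) of \(Z^\perp\).
\end{lemma}
\begin{proof}
Let \(g\in L^2(\mu)\) be bounded, and let \((u,w)\) be the point of \(Z\) nearest to
\((g,0)\). Choose \(\varphi_i\in C^\infty_c(\R^n)\) with
\((\varphi_i,\nabla\varphi_i)\to(u,w)\). Choose also a bounded, smooth, \(1\)-Lipschitz
function \(\tau\colon\R\to\R\) with \(\tau(s)=s\) for \(|s|\leq\sup|g|\). Then
\(\psi_i\coloneqq\tau\circ\varphi_i\in C^\infty_c(\R^n)\) satisfies
\[
|\psi_i-g|\leq|\varphi_i-g|,\qquad|\nabla\psi_i|\leq|\nabla\varphi_i|.
\]
So \((\psi_i,\nabla\psi_i)\) is also a minimising sequence for the distance from \((g,0)\) to
\(Z\), and by Pythagoras' theorem it converges to \((u,w)\). Hence \(u\) is bounded, and
\((g,0)-(u,w)\in Y\).

Suppose now that \((h,v)\in Z^\perp\) is orthogonal to \(Y\). It is then orthogonal both to
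\((g,0)-(u,w)\) and to \((u,w)\), so \(\int hg\,\d\mu=0\). As \(g\) is arbitrary, \(h=0\).
But then \((h,v)\) itself lies in \(Y\), and therefore it vanishes.
\end{proof}

\begin{lemma}[Construction of test plans]\label{lem:plan}
Suppose that \(\mu\) is a compactly supported probability measure. Let \(v\in D(\div_\mu)\)
and assume that \(h\coloneqq\div_\mu v\) satisfies \(|h|\leq\delta<1\). Then there is a test
plan \(\ppi\) with
\[
(\e_t)_*\ppi=(1-th)\mu\quad\text{for all }t\in[0,1],\qquad
\int{\rm E}\,\d\ppi\leq\frac{\|v\|^2}{1-\delta}.
\]
\end{lemma}
\begin{proof}
Since \(\spt\,\mu\) is compact, \eqref{eq:div} holds for every smooth \(\varphi\). Taking
\(\varphi=1\), we see that the \(\mu_t\coloneqq(1-th)\mu\) are probability measures. They
satisfy \((1-\delta)\mu\leq\mu_t\leq(1+\delta)\mu\).

Let \(k(x)\coloneqq c\exp\big(-\sqrt{1+|x|^2}\big)\), with \(c\) chosen so that \(\int k=1\),
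and let \(k_\varepsilon\coloneqq\varepsilon^{-n}k(\cdot/\varepsilon)\). Define the smooth
functions and fields
\[
m_t\coloneqq k_\varepsilon*\mu_t>0,\qquad j\coloneqq k_\varepsilon*(v\mu),\qquad
b_t\coloneqq j/m_t.
\]
By \eqref{eq:div} we have \(\div\,j=k_\varepsilon*(h\mu)\), that is,
\(\partial_tm_t+\div(m_tb_t)=0\). As \(\log k\) is \(1\)-Lipschitz,
\(k_\varepsilon(x-y)\leq M k_\varepsilon(x-y')\) for \(y,y'\in\spt\,\mu\), where
\(M\coloneqq\exp({\rm diam}(\spt\,\mu)/\varepsilon)\). Integrating in \(y\) against
\(|v|\mu\) and in \(y'\) against \(\mu_t\) gives \(|b_t|\leq M\|v\|\). The flow \(\Phi_t\) of
\(b_t\) therefore exists for \(t\in[0,1]\) and consists of diffeomorphisms of \(\R^n\). By
Liouville's formula,
\[
\frac{\d}{\d t}\big(m_t(\Phi_t)\det D\Phi_t\big)
=\big(\partial_tm_t+\div(m_tb_t)\big)(\Phi_t)\det D\Phi_t=0,
\]
so \((\Phi_t)_*(m_0\mathcal L^n)=m_t\mathcal L^n\).

Let \(\ppi_\varepsilon\) be the image of \(m_0\mathcal L^n\) under
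\(x\mapsto(\Phi_t(x))_{t\in[0,1]}\). Its marginal at time \(t\) is \(m_t\mathcal L^n\), which
converges weakly to \(\mu_t\) as \(\varepsilon\to0\). The Cauchy--Schwarz inequality gives
\(|j|^2\leq(k_\varepsilon*\mu)\big(k_\varepsilon*(|v|^2\mu)\big)\), while
\(m_t\geq(1-\delta)\,k_\varepsilon*\mu\). Hence
\[
\int{\rm E}\,\d\ppi_\varepsilon=\int_0^1\!\!\int\frac{|j|^2}{m_t}\,\d x\,\d t
\leq\frac1{1-\delta}\int k_\varepsilon*(|v|^2\mu)\,\d x=\frac{\|v\|^2}{1-\delta}.
\]
This bound, the tightness of the initial marginals and \eqref{eq:cpt} show that the sequence
\((\ppi_{1/i})_i\) is tight. By Prokhorov's theorem a subsequence converges weakly to some
\(\ppi\). The marginals pass to the limit because \(\e_t\) is continuous, and the energy bound
does because \({\rm E}\) is lower semicontinuous.
\end{proof}

\begin{proposition}\label{prop:key}
Let \(G\) be a weak upper gradient of \(f\in L^2(\mu)\). Then
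\begin{equation}\label{eq:key}
\bigg|\int f\,\div_\mu v\,\d\mu\bigg|\leq\|G\|\,\|v\|\quad\text{for every }v\in D(\div_\mu).
\end{equation}
\end{proposition}
\begin{proof}
\textsc{Step 1.} Suppose that \(\mu\) has compact support and \(\mu\neq0\). Multiplying
\(\mu\) by a positive constant changes neither the test plans nor the divergence, so we may
assume \(\mu(\R^n)=1\). By Lemma \ref{lem:core} we may assume that \(h\coloneqq\div_\mu v\) is
bounded. Fix \(\delta\in(0,1)\). Since \eqref{eq:key} is homogeneous in \(v\), we may also
assume \(|h|\leq\delta\). Let \(\ppi\) be given by Lemma \ref{lem:plan}. For
\(\eta\in C^\infty_c(0,1)\) with \(0\leq\eta\leq1\),
\[
\int\eta'(t)f(\gamma_t)\,\d\hat\ppi=\int_0^1\eta'(t)\int f\,(1-th)\,\d\mu\,\d t
=\int_0^1\eta\,\d t\int fh\,\d\mu.
\]
Integrating by parts along each curve and using \eqref{eq:CS}, we bound the modulus of the
left-hand side by
\[
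\int G(\gamma_t)|\dot\gamma_t|\,\d\hat\ppi\leq\Big(\frac{1+\delta}{1-\delta}\Big)^{1/2}\|G\|\,\|v\|.
\]
Letting \(\int_0^1\eta\to1\) and then \(\delta\to0\) proves \eqref{eq:key}.

\textsc{Step 2.} For general \(\mu\), fix \(\chi\in C^\infty_c(\R^n)\) with
\(0\leq\chi\leq1\) and \(\chi=1\) on \(B_1\). Put \(\chi_R\coloneqq\chi(\cdot/R)\) and
\(\mu_R\coloneqq\mu|_{\spt\chi_R}\). The field \(\chi_Rv\) and its divergence vanish outside
\(\spt\,\chi_R\), so \(\chi_Rv\) has the same divergence with respect to \(\mu_R\). Every test
plan for \(\mu_R\) is a test plan for \(\mu\), so \(G\) is a weak upper gradient of \(f\) with
respect to \(\mu_R\) as well. \textsc{Step 1} gives
\[
\bigg|\int f\,\big(\chi_R\,\div_\mu v+\nabla\chi_R\cdot v\big)\,\d\mu\bigg|\leq\|G\|\,\|v\|.
\]
Since \(|\nabla\chi_R|\leq\sup|\nabla\chi|/R\), we conclude by letting \(R\to\infty\).
\end{proof}

\subsection{Identification of the Sobolev space and of the tangent module}

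\begin{theorem}[Equivalence of the Sobolev spaces]\label{thm:Sob}
It holds that
\[
W^{1,2}(\R^n,\mu)=\big\{f\in L^2(\mu):\G(f)\neq\emptyset\big\},
\]
and \(|D_\mu f|=|\nabla_\mu f|\) \(\mu\)-a.e.\ for every \(f\) in this space. Moreover,
\(\nabla_\mu\) is the closure of the operator \(\varphi\mapsto\pr_T(\nabla\varphi)\) defined
on \(C^\infty_c(\R^n)\).
\end{theorem}
\begin{proof}
If \(\G(f)\neq\emptyset\), then \(|\nabla_\mu f|\) is a weak upper gradient of \(f\) by Lemma
\ref{lem:chain}. Conversely, let \(G\) be any weak upper gradient of \(f\). By Proposition
\ref{prop:key} and the Riesz theorem, the functional \(v\mapsto-\int f\,\div_\mu v\,\d\mu\)
is represented by some \(w\in{\rm cl}\,D(\div_\mu)=\Gamma(T)\) with \(\|w\|\leq\|G\|\). By
\eqref{eq:dual} we have \(w\in\G(f)\), so \(w=\nabla_\mu f\). Applying the bound
\(\|\nabla_\mu f\|\leq\|G\|\) to the weak upper gradient \(\min\{G,|\nabla_\mu f|\}\) in place
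of \(G\), we obtain \(|\nabla_\mu f|\leq G\) \(\mu\)-a.e. Thus \(|\nabla_\mu f|\) is the
minimal weak upper gradient.

Finally, the graph of \(\nabla_\mu\) is the closed space
\(Z\cap\big(L^2(\mu)\times\Gamma(T)\big)\). If
\((\varphi_i,\nabla\varphi_i)\to(f,\nabla_\mu f)\), then also
\(\pr_T(\nabla\varphi_i)\to\nabla_\mu f\), which proves the last claim.
\end{proof}

The first claim identifies \(W^{1,2}(\R^n,\mu)\) with the space of \cite{Zhi}, and the last
one with the space of \cite{BBS}. Next we show that test plans use every direction of \(T\).

\begin{lemma}[Test plans exhaust \(T\)]\label{lem:cone}
Let \(F\colon\R^n\times\R^n\to[0,+\infty)\) be Borel in the first variable and continuous in
the second, with \(F(x,\lambda u)=|\lambda|F(x,u)\) for all \(\lambda\in\R\). Suppose that
\(F(\gamma_t,\dot\gamma_t)=0\) holds \(\hat\ppi\)-a.e.\ for every test plan \(\ppi\). Then
\(F(x,\cdot)\) vanishes on \(T(x)\) for \(\mu\)-a.e.\ \(x\).
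\end{lemma}
\begin{proof}
Fix \(\varphi\in C^\infty_c(\R^n)\), put \(a\coloneqq\pr_T(\nabla\varphi)=\nabla_\mu\varphi\),
and define
\[
G(x)\coloneqq\max_{|u|\leq1}\big(a(x)\cdot u-F(x,u)\big).
\]
Then \(0\leq G\leq|a|\), and \(G\) is Borel since it is the supremum over rational \(u\). For
any test plan, Lemma \ref{lem:chain} and the choices \(u=\pm\dot\gamma_t/|\dot\gamma_t|\)
(when \(\dot\gamma_t\neq0\)) give
\[
|(\varphi\circ\gamma)'_t|=|a(\gamma_t)\cdot\dot\gamma_t|\leq G(\gamma_t)|\dot\gamma_t|
\quad\hat\ppi\text{-a.e.}
\]
So \(G\) is a weak upper gradient of \(\varphi\), and Theorem \ref{thm:Sob} yields
\(G=|a|\) \(\mu\)-a.e. At a point where \(G(x)=|a(x)|>0\), the maximiser must be
\(u=a(x)/|a(x)|\) and must satisfy \(F(x,u)=0\). Hence \(F(x,a(x))=0\) for
\(\mu\)-a.e.\ \(x\).

For each \(q\in\mathbb Q^n\) and \(R\in\N\), apply this to some \(\varphi\) with
\(\nabla\varphi=q\) on \(B_R\). For \(\mu\)-a.e.\ \(x\) we find that \(F(x,\cdot)\) vanishes on
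\(\pr_{T(x)}(\mathbb Q^n)\), which is dense in \(T(x)\).
\end{proof}

\begin{theorem}[Characterisations of the tangent distribution]\label{thm:T}
We have \(T_\mu=T\), and:
\begin{itemize}
\item[\rm i)] \(T_\mu\) is the smallest distribution to which every test plan is tangent.
\item[\rm ii)] \(T_\mu\) is the smallest distribution of which every \(v\in D(\div_\mu)\) is a
section. Equivalently, \(\iota_\mu\big(L^2_\mu(T\R^n)\big)={\rm cl}\,D(\div_\mu)\).
\item[\rm iii)] \(T_\mu=W_\mu^\perp\), where \(W_\mu\) is the distribution with
\(\Gamma(W_\mu)=\G(0)\).
\end{itemize}
\end{theorem}
\begin{proof}
Gradients of functions in \(C^\infty_c(\R^n)\) generate \(L^2(\R^n,\R^n;\mu)\), because each
constant field is such a gradient on any given ball. Hence their projections
\(\nabla_\mu\varphi\) generate \(\Gamma(T)\). By Theorem \ref{thm:Sob}, the couple
\((\Gamma(T),\nabla_\mu)\) then has the defining properties of
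\((L^2_\mu(T^*\R^n),\d_\mu)\), and in this model \({\rm P}_\mu=\pr_T\).

Each \(v\in\Gamma(T)\) defines an element \(w\mapsto v\cdot w\) of the tangent module, and
every element \(\ell\) has this form. Indeed, the Riesz theorem provides \(v\in\Gamma(T)\) with
\(\int\ell(w)\,\d\mu=\int v\cdot w\,\d\mu\) for all \(w\in\Gamma(T)\), and replacing \(w\) with
\(\1_Aw\) for Borel sets \(A\) gives \(\ell(w)=v\cdot w\). Since
\(\ell(\pr_Tw)=v\cdot w\) for all \(w\in L^2(\R^n,\R^n;\mu)\), we have \(\iota_\mu(\ell)=v\).
The image of \(\iota_\mu\) is therefore \(\Gamma(T)\), that is, \(T_\mu=T\).

Items ii) and iii) are now Lemma \ref{lem:T}. As for i), all test plans are tangent to \(T\)
by Lemma \ref{lem:chain}. If they are all tangent to \(V\), then Lemma \ref{lem:cone} with
\(F(x,u)\coloneqq{\rm dist}(u,V(x))\) gives \(T\leq V\).
\end{proof}

\subsection{Identification of the minimal weak upper gradient}

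\begin{theorem}[Lipschitz functions]\label{thm:Lip}
Let \(f\in\LIP_c(\R^n)\). Then \(f\in W^{1,2}(\R^n,\mu)\), and:
\begin{itemize}
\item[\rm i)] At \(\mu\)-a.e.\ \(x\), the function \(f\) is differentiable along \(T_\mu\)
with gradient \(\nabla_\mu f(x)\).
\item[\rm ii)] \(T_\mu\leq V_\mu\) and \(\nabla_\mu f=\pr_{T_\mu}(\nablaAM f)\). In particular,
\[
|D_\mu f|=\big|\pr_{T_\mu}(\nablaAM f)\big|\quad\mu\text{-a.e.}
\]
\end{itemize}
\end{theorem}
\begin{proof}
If \(f\) is \(L\)-Lipschitz, then \(L\1_{\spt f}\) is a weak upper gradient of \(f\), so
\(\nabla_\mu f\) exists by Theorem \ref{thm:Sob}. Define
\[
r_s(x,u)\coloneqq\frac{f(x+su)-f(x)}{s}-\nabla_\mu f(x)\cdot u,\qquad
F(x,u)\coloneqq\limsup_{s\to0}|r_s(x,u)|.
\]
The functions \(r_s(x,\cdot)\) are Lipschitz with constant \(L+|\nabla_\mu f(x)|\), so
\(F(x,\cdot)\) is Lipschitz too. Also, \(F(x,\lambda u)=|\lambda|F(x,u)\), and \(F\) is Borel
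in \(x\) because it suffices to take rational \(s\).

If \(\gamma\) is differentiable at \(t\), then
\(f(\gamma_t+s\dot\gamma_t)=f(\gamma_{t+s})+o(s)\) since \(f\) is Lipschitz (as in the proof
of \cite[Lemma 2.1]{DMLP}). For every test plan, Lemma \ref{lem:chain} thus gives
\[
F(\gamma_t,\dot\gamma_t)=\big|(f\circ\gamma)'_t-\nabla_\mu f(\gamma_t)\cdot\dot\gamma_t\big|=0
\quad\hat\ppi\text{-a.e.}
\]
By Lemma \ref{lem:cone}, for \(\mu\)-a.e.\ \(x\) the functions \(r_s(x,\cdot)\) tend to \(0\)
pointwise on \(T_\mu(x)\). Being equi-Lipschitz, they do so uniformly on its unit sphere. This
proves i).

Apply i) to functions in \(\LIP_c(\R^n)\) that agree on larger and larger balls with the
function \(f_0\) of Theorem \ref{thm:AM}. At \(\mu\)-a.e.\ \(x\), we find that \(f_0\) has a
derivative in every direction of \(T_\mu(x)\), whence \(T_\mu\leq V_\mu\). Consequently, at
\(\mu\)-a.e.\ \(x\) the derivative of \(f\) in any direction \(u\in T_\mu(x)\) equals both
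\(\nablaAM f(x)\cdot u\) and \(\nabla_\mu f(x)\cdot u\). As \(\nabla_\mu f(x)\in T_\mu(x)\),
this means that \(\nabla_\mu f=\pr_{T_\mu}(\nablaAM f)\). Taking norms and using Theorem
\ref{thm:Sob} completes the proof.
\end{proof}

\section{Some consequences}

The following result of Gigli and Pasqualetto \cite{GP} is an ingredient of the proof in
\cite{LPR}. Here it comes as a by-product.

\begin{corollary}[Infinitesimal Hilbertianity]
With the norm \(\big(\|f\|^2+\||D_\mu f|\|^2\big)^{1/2}\), the space \(W^{1,2}(\R^n,\mu)\) is a
Hilbert space in which \(C^\infty_c(\R^n)\) is dense.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:Sob}, the map \(f\mapsto(f,\nabla_\mu f)\) is a linear isometry onto the
closure of \(\{(\varphi,\nabla_\mu\varphi):\varphi\in C^\infty_c(\R^n)\}\) in
\(L^2(\mu)\times L^2(\R^n,\R^n;\mu)\).
\end{proof}

\begin{remark}
For \(\mu=\mathcal L^n\), all smooth compactly supported fields lie in \(D(\div_\mu)\), so
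\(T_\mu=\R^n\). Item i) of Theorem \ref{thm:Lip} is then Rademacher's theorem. Its proof above
used only the almost everywhere differentiability of absolutely continuous functions of one
variable.
\end{remark}

\end{document}
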